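\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremNoN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\Bp}{\mathcal B_{p(t)}}
\newcommand{\Mf}{\mathcal M\mathrm f}
\newcommand{\hilbp}{\mathcal H\mathrm{ilb}_{p(t)}^n}
\newcommand{\Af}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\nf}{nf}

\begin{document}

\title{The Borel cover of the Hilbert scheme through a nilpotent operator}
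\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14Q20, 13P10}
\keywords{Hilbert scheme, Borel-fixed ideal, marked scheme}

\begin{abstract}
Let $p(t)$ be a Hilbert polynomial of degree $d$. Bertone, Lella and Roggero proved that, up to changes of coordinates, $\hilbp$ is covered by marked schemes over Borel-fixed ideals, and that these open subsets embed in small affine spaces with equations of degree $\leq d+2$. We give a short proof that assumes no result on marked schemes. To a marked set we attach a linear operator $T$, and we bound its order of nilpotency. This one bound gives the existence and uniqueness of remainders and the degree $d+2$, and the equations appear in closed form as a finite geometric series in $T$. No term order, syzygy or generic initial ideal is used. We also show that equations of degree $\leq 2$ suffice when the Borel ideal is truncated above the regularity of its saturation.
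\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic $0$ and $S=K[x_0,\dots,x_n]$. Let $p(t)$ be the Hilbert polynomial of a closed subscheme of $\mathbb P^n$ other than $\emptyset$ and $\mathbb P^n$. Write $d$ for its degree and $r$ for its Gotzmann number, and put $q(t)=\binom{n+t}{n}-p(t)$. Grothendieck's Hilbert scheme $\hilbp$ lies in the Grassmannian $\GG$ of $q(r)$-dimensional subspaces of $S_r$. Several systems of global equations are known \cite{IK,HS,BLMR}, but they usually have too many variables for computation. Bertone, Lella and Roggero \cite{BLR} showed that one can work on a few charts instead.

An ideal $J$ generated by $q(r)$ monomials of degree $r$ determines a standard chart $\cU_J\simeq\Af^D$ of $\GG$, where $D=p(r)q(r)$, and an open subscheme $\cH_J=\cU_J\cap\hilbp$. Let $\mathcal B$ be the set of such ideals that are Borel-fixed, and let $\Bp\subseteq\mathcal B$ consist of those for which $S/J$ has Hilbert polynomial $p(t)$. For any Borel-fixed ideal $J$, let $\cN(J)$ be the set of monomials outside $J$. The \emph{marked scheme} $\Mf(J)$ of Cioffi and Roggero \cite{CR} parametrizes the homogeneous ideals $I$ such that $\cN(J)$ is a basis of $S/I$. Our purpose is to give a simpler proof of the following result.

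\begin{TheoremNoN}[Bertone, Lella, Roggero]\
\begin{enumerate}[(i)]
\item For $J\in\mathcal B$, the scheme $\cH_J$ is non-empty if and only if $J\in\Bp$. The translates of these $\cH_J$ under $\mathrm{PGL}_{n+1}(K)$ cover $\hilbp$.
\end{enumerate}
Let now $J\in\Bp$, $L=J^\sat$ and $r'=\mathrm{reg}(L)$. Let $\rho$ be the largest degree of a minimal monomial generator of $L$ divisible by $x_1$, with $\rho=0$ if there is none.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item $\cH_J=\Mf(J)$ as closed subschemes of $\cU_J\simeq\Af^D$.
\item For every $m\geq r'$, $\cH_J$ is isomorphic to a closed subscheme of $\Af^{p(m)q(m)}$ defined by at most $\big((n+1)q(m)-q(m+1)\big)\,p(m+1)$ polynomials of degree $\leq d+2$. For $m=r$ this is the embedding in $\cU_J$.
\item For $m<r$, $\Mf(L_{\geq m})$ is a linear section of $\cH_J\subseteq\Af^D$. For any $m\geq0$, we have $\Mf(L_{\geq m})\simeq\cH_J$ if and only if $m\geq\rho-1$ or $L_{\rho-2}=0$. In that case $\cH_J$ has a closed embedding in an affine space of dimension $\sum_u|\cN(L)_{\max(m,\deg u)}|$, where $u$ runs over the minimal monomial generators of $L$.
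\end{enumerate}
\end{TheoremNoN}

These are Theorems 2.5, 1.13, 3.3 and 3.1 of \cite{BLR}. We state (iv) in the form that results from \cite[Section 5]{BCLR}. It yields both of the small embeddings of \cite{BLR}, and it includes a trivial case that the wording there omits (Example \ref{ex:wording}).

The original proof depends on \cite{CR} and \cite{BCLR}. From them it takes a Noetherian reduction relation, a Buchberger criterion and its refinement by the Eliahou--Kervaire syzygies. The comparison of truncations rests on a second, ``superminimal'', reduction relation, and the cover on Galligo's theorem. The simplest treatment known to us is that of Lella and Roggero \cite{LR}, used in \cite{BLMR} and extended in \cite{ABRS}. There the existence and the uniqueness of remainders are proved by two extremal arguments in the lexicographic order \cite[Theorem 1.7]{LR}. The bound $d+2$ then requires a further argument, on the length of chains of reductions \cite[Theorem 3.3]{BLR}.

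In Section \ref{sec:operator} we replace these three arguments by one (Lemma \ref{lem:nil}). We perform a single step of the reduction of \cite{CR} on all monomials at once, and regard it as a linear operator $T$. This operator lowers a non-negative integer attached to each monomial, so $1-T$ is invertible. On the monomials that matter for the equations, the integer is at most $d$. Part (ii) follows at the end of that section. In Section \ref{sec:cover} we deduce (i) from Borel's fixed point theorem.

In Section \ref{sec:equations} we prove (iii) and (iv). Truncations are compared directly by saturating with respect to $x_0$, and the short Lemma \ref{lem:span} takes the place of the superminimal reduction. We also show that quadrics suffice in (iii) when $m>r'$ (Corollary \ref{cor:quadrics}), which to our knowledge is new for $d>0$. Section \ref{sec:examples} contains three examples.

Several ingredients are not ours. The factorization of monomials in Section \ref{sub:borel} is the easiest case of that of \cite{EK}. Inverting a division operator by a geometric series is familiar from Weierstrass division \cite[Chapter IV, \S9]{La}. Induction on the variables, as in Proposition \ref{prop:criterion} and Lemma \ref{lem:span}, is used in \cite{CR}, \cite[Section 2]{BCLR} and \cite[Theorem 1.10]{LR}. The reason why $d$ enters the degree bound is the one found in \cite{BLR}. Comparing multiplication by $x_0$ and by $x_1$, as in Theorem \ref{thm:trunc}, comes from \cite[Theorem 5.7]{BCLR} and \cite[Theorem 3.4]{LR}, and setting $x_0=1$ is the viewpoint of \cite{BCR}. None of these results is assumed. The proof relies only on elementary commutative algebra, on Borel's theorem, and on the classical Theorem \ref{thm:gotzmann}, which serves in \cite{BLR} as the definition of $\hilbp$.

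\section{Hilbert scheme, Borel ideals and a nilpotent operator}\label{sec:operator}

This section fixes the notation, constructs the operator $T$ and identifies $\cH_J$ with $\Mf(J)$.

The letter $A$ denotes a Noetherian $K$-algebra, $A[x]=A\otimes_KS$, and $\langle X\rangle$ is the $A$-span of a subset $X\subseteq A[x]$. For a monomial ideal $J$, the set of its minimal monomial generators is $B_J$. For a monomial $z\neq1$, we write $\min z$ for the least index $i$ such that $x_i$ divides $z$.

\subsection{The Hilbert scheme in the Grassmannian}

An $A$-point of $\GG$ is a submodule of $A[x]_r$ whose quotient is locally free of rank $p(r)$. We identify it with the ideal it generates. For the following theorem see \cite{Go}, \cite[Appendix C]{IK} and \cite[Section 4]{HS}.

\begin{theorem}[Macaulay, Gotzmann]\label{thm:gotzmann}\
\begin{enumerate}[(i)]
\item Every $I\in\GG(K)$ satisfies $\dim_K(S/I)_{r+1}\leq p(r+1)$. Equality holds if and only if $S/I$ has Hilbert polynomial $p(t)$.
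\item $\hilbp$ is the closed subscheme of $\GG$ whose $A$-points are the ideals $I$ such that $(A[x]/I)_{r+1}$ is locally free of rank $p(r+1)$.
\end{enumerate}
\end{theorem}

\subsection{Borel ideals}\label{sub:borel}

A monomial ideal $J\neq S$ is \emph{Borel-fixed}, or \emph{Borel}, if $x_kz/x_j\in J$ whenever $z\in J$ is a monomial divisible by $x_j$ and $k>j$.

Fix $m\geq1$. A monomial $z$ of degree $\geq m$ factors as
\[
z=z^-z^+,
\]
where $z^+$ is the product of the $m$ variables of $z$ with the largest indices, counted with multiplicity. For $w=x_0^{a_0}\cdots x_n^{a_n}$ put $\sigma(w)=\sum_i ia_i$. Among the divisors of $z$ of degree $\deg z-m$, the monomial $z^-$ is the only one that minimizes $\sigma$. Also, if $z=wu$ with $\deg u=m$, then
\begin{equation}\label{eq:factor}
z^+=u\quad\Longleftrightarrow\quad w\in K[x_0,\dots,x_{\min u}].
\end{equation}

\begin{lemma}\label{lem:borel}
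Let $J$ be a Borel ideal generated in degrees $\leq m$, and let $P(t)$ be the Hilbert polynomial of $S/J$.
\begin{enumerate}[(i)]
\item If $z\in J\setminus B_J$ is a monomial, then $z/x_{\min z}\in J$.
\item A monomial $z$ of degree $\geq m$ lies in $J$ if and only if $z^+$ does.
\item $|\cN(J)_t|=P(t)$ for $t\geq m$, and $\min v\leq\deg P$ for all $v\in\cN(J)_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $z=x_ky$ with $y\in J$, and put $j=\min z$. If $k=j$ we are done. Otherwise $k>j$ and $z/x_j=x_ky/x_j\in J$.

(ii) If $z\in J$, apply (i) until the degree is $m$. The converse is clear.

(iii) By (ii) and \eqref{eq:factor}, for $t\geq m$ we have
\[
|\cN(J)_t|=\sum_{v\in\cN(J)_m}\binom{t-m+\min v}{\min v}.
\]
Each summand is a polynomial in $t$ of degree $\min v$ with positive leading coefficient.
\end{proof}

\subsection{Marked sets and their operator}

\begin{definition}
Let $J$ be a Borel ideal. A \emph{$J$-marked set} over $A$ is a family
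\[
G=\{f_u=u-h_u\}_{u\in B_J},\qquad h_u=\sum_{v\in\cN(J)_{\deg u}}c_{uv}\,v,\qquad c_{uv}\in A.
\]
We denote by $\Mf(J)(A)$ the set of homogeneous ideals $I$ such that $A[x]=I\oplus\langle\cN(J)\rangle$. Extension of scalars makes $\Mf(J)$ a functor. We call $G$ a \emph{marked basis} if $(G)\in\Mf(J)(A)$.
\end{definition}

This is the functorial definition of \cite{LR}. Remark \ref{rem:minors} checks that it gives the scheme structure used in \cite{CR,BLR}.

For the rest of this subsection, $J$ is a Borel ideal generated in a single degree $m$, $\cN=\cN(J)$, and $G$ is a $J$-marked set over $A$. Define an $A$-linear, degree-preserving operator $T$ on $A[x]$ by its values on monomials:
\[
Tz=\begin{cases}z^-\,h_{z^+}&\text{if }z\in J,\\ 0&\text{if }z\in\cN.\end{cases}
\]
This makes sense by Lemma \ref{lem:borel}(ii). The matrix entries of $T$ are linear forms in the $c_{uv}$. Put
\[
E=(1-T)\langle J\rangle .
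\]
By \eqref{eq:factor}, $E$ is spanned by the products $wf_u$, where $u\in B_J$ and $w$ is a monomial in $x_0,\dots,x_{\min u}$. In particular $G\subseteq E\subseteq(G)$.

\begin{lemma}\label{lem:nil}
We have $T^{\sigma(z^-)+2}z=0$ for every monomial $z$ of degree $\geq m$. Consequently $1-T$ is invertible and $A[x]=E\oplus\langle\cN\rangle$.
\end{lemma}

\begin{proof}
We use induction on $\sigma(z^-)$, and may assume $z\in J$. Then $Tz$ is a combination of monomials $y=z^-v$ with $v\in\cN_m$. If $y\in\cN$, then $Ty=0$. If $y\in J$, then $y^+\neq v$ by Lemma \ref{lem:borel}(ii). So $y^-\neq z^-$, and hence $\sigma(y^-)<\sigma(z^-)$. In both cases $T^{\sigma(z^-)+1}y=0$, which proves the first claim.

Thus $T$ is nilpotent in each degree, and $1-T$ is an automorphism fixing $\cN$. Apply it to $A[x]=\langle J\rangle\oplus\langle\cN\rangle$.
\end{proof}

\begin{proposition}\label{prop:criterion}
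Every ideal in $\Mf(J)(A)$ is generated by a unique marked basis. For a marked set $G$, the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ is a marked basis;
\item $(A[x]/(G))_{m+1}$ is locally free of rank $|\cN_{m+1}|$;
\item $x_if_u\in E$ for all $u\in B_J$ and all $i>\min u$.
\end{enumerate}
\end{proposition}

\begin{proof}
An ideal $I\in\Mf(J)(A)$ contains exactly one marked set $G$. We have $E\subseteq(G)\subseteq I$, and $E$ and $I$ are both complements of $\langle\cN\rangle$. So $I=(G)$.

(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). The map $(A[x]/E)_{m+1}\to(A[x]/(G))_{m+1}$ is a surjection of locally free modules of the same rank. It is therefore bijective, and $E_{m+1}=(G)_{m+1}$.

(c)$\Rightarrow$(a). We prove $x_iE\subseteq E$ by induction on $i$. Let $wf_u$ be one of the products spanning $E$. If $i\leq\min u$, then $x_iwf_u$ is another one. If $i>\min u$, then $w$ involves only variables $x_j$ with $j<i$, so $w(x_if_u)\in wE\subseteq E$. Hence $E$ is an ideal, $E=(G)$, and Lemma \ref{lem:nil} gives (a).
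\end{proof}

Condition (c) says that the monomials of $\cN$ have coefficient zero in $(1-T)^{-1}(x_if_u)$. These coefficients are polynomials in the $c_{uv}$ that do not depend on $A$. So $\Mf(J)$ is a closed subscheme of the affine space with coordinates $c_{uv}$.

\begin{remark}\label{rem:minors}
In \cite[Section 4]{CR} and \cite{BLR}, the marked scheme is cut out by the minors of order $\dim_KJ_t+1$ of the coefficient matrix of $(G)_t$, for all $t$. These minors generate the Fitting ideal of index $|\cN_t|-1$ of $(A[x]/(G))_t$. Since $\cN_t$ spans this module, the same Fitting ideal is generated by the coefficients of the relations among the elements of $\cN_t$. It is thus zero exactly when $\cN_t$ is a basis. So the two definitions give the same $A$-points for every $A$, and hence the same scheme.
\end{remark}

\subsection{The Borel charts are marked schemes}

For $J\in\mathcal B$, the $A$-points of $\cU_J$ are the complements of $\langle\cN(J)_r\rangle$ in $A[x]_r$. Each is spanned by a unique $J$-marked set, and the $c_{uv}$ are the usual coordinates on $\cU_J\simeq\Af^D$.

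\begin{theorem}\label{thm:chart}
If $J\in\Bp$, then $\cH_J=\Mf(J)$ as closed subschemes of $\cU_J$.
\end{theorem}

\begin{proof}
We have $|\cN(J)_{r+1}|=p(r+1)$. So the condition of Theorem \ref{thm:gotzmann}(ii) is condition (b) of Proposition \ref{prop:criterion} with $m=r$.
\end{proof}

\section{The cover by Borel charts}\label{sec:cover}

We now decide which of the charts $\cH_J$, $J\in\mathcal B$, are non-empty, and show that their translates suffice. For the second point we make a standard use of Borel's fixed point theorem \cite[Theorem 10.4]{Bo}: over an algebraically closed field, a connected solvable linear algebraic group acting on a non-empty projective variety, possibly reducible, has a fixed point.

\begin{theorem}\label{thm:cover}
For $J\in\mathcal B$, we have $\cH_J\neq\emptyset$ if and only if $J\in\Bp$. The open subsets $g\cH_J$, with $J\in\Bp$ and $g\in\mathrm{PGL}_{n+1}(K)$, cover $\hilbp$.
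\end{theorem}

\begin{proof}
If $J\in\Bp$, then $J$ is a point of $\cH_J$. Conversely, let $I$ be a point of $\cH_J$ over a field $F$. By Lemma \ref{lem:nil}, $\cN(J)_{r+1}$ spans $(F[x]/I)_{r+1}$, so $\dim_K(S/J)_{r+1}\geq p(r+1)$. Theorem \ref{thm:gotzmann}(i) gives $J\in\Bp$.

Let $Z\subseteq\hilbp(\overline K)$ be the complement of the union of the $g\cH_J$. It is closed and stable under $\mathrm{GL}_{n+1}(K)$. Since $K$ is infinite, this group is Zariski dense in $\mathrm{GL}_{n+1}(\overline K)$, which therefore also preserves $Z$. If $Z\neq\emptyset$, it contains a point $V\subseteq\overline K[x]_r$ fixed by all invertible substitutions $x_j\mapsto\sum_{k\geq j}a_{jk}x_k$.

Being stable under diagonal matrices, $V$ is spanned by monomials. Let $z$ be one of them, let $x_j$ have exponent $a>0$ in $z$, and let $k>j$. The substitution $x_j\mapsto x_j+x_k$ takes $z$ to a polynomial in which $x_kz/x_j$ has coefficient $a\neq0$, so $x_kz/x_j\in V$. Thus $V$ is the point given by some $J\in\Bp$. This point lies in $\cH_J$, a contradiction.
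\end{proof}

\section{\texorpdfstring{Embeddings and equations of $\cH_J$}{Embeddings and equations of H\_J}}\label{sec:equations}

Fix $J\in\Bp$ and put $L=(J:x_0^\infty)$. This ideal is Borel and saturated, and it is generated by the monomials obtained from $B_J$ by deleting $x_0$. Lemma \ref{lem:borel}(i) gives $L_{\geq r}=J$, so $L=J^\sat$. The regularity $r'$ of $L$ is the largest degree in $B_L$ \cite{EK}, and we use only this description of it. Thus $\rho\leq r'\leq r$.

We write $\cN=\cN(L)$ and $\cM_m=\Mf(L_{\geq m})$ for $m\geq0$, so that $\cM_r=\cH_J$. For $m\geq r'$, the ideal $L_{\geq m}$ is generated in degree $m$. By Lemma \ref{lem:borel}(iii) and Proposition \ref{prop:criterion}, $\cM_m$ is then a closed subscheme of $\Af^{p(m)q(m)}$.

An element $I\in\cM_m(A)$ is a homogeneous ideal that is zero in degrees $<m$ and complementary to $\langle\cN_t\rangle$ in each degree $t\geq m$. Let $\nf\colon A[x]_{\geq m}\to\langle\cN_{\geq m}\rangle$ be the projection along $I$. Since $x_0\cN\subseteq\cN$, we have
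\begin{equation}\label{eq:x0}
\nf(x_0f)=x_0\nf(f)\qquad\text{for all }f\in A[x]_{\geq m}.
\end{equation}

\begin{theorem}\label{thm:trunc}
Let $0\leq m\leq k$, and consider the map $\cM_m\to\cM_k$ given by $I\mapsto I_{\geq k}$.
\begin{enumerate}[(i)]
\item It identifies $\cM_m(A)$ with the set of $I\in\cM_k(A)$ such that
\begin{equation}\label{eq:divisible}
x_0^{k-t}\mid\nf(x_0^{k-t}u)\quad\text{for all monomials }u\in L_t,\ m\leq t<k.
\end{equation}
For $k\geq r'$, $\cM_m$ is thus the section of $\cM_k$ by a coordinate subspace of $\Af^{p(k)q(k)}$.
\item It is an isomorphism if $m\geq\rho-1$.
\item $\cM_m\simeq\cH_J$ if and only if $m\geq\rho-1$ or $L_{\rho-2}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:x0}, the truncation $I$ of an ideal $I'\in\cM_m(A)$ satisfies \eqref{eq:divisible}, and $I'=(I:x_0^\infty)_{\geq m}$. Conversely, let $I\in\cM_k(A)$ satisfy \eqref{eq:divisible}, and define $I'$ by this formula. It agrees with $I$ in degrees $\geq k$ by \eqref{eq:x0}, and it meets $\langle\cN\rangle$ trivially because $x_0\cN\subseteq\cN$. Each $u$ in \eqref{eq:divisible} is congruent modulo $I'$ to $\nf(x_0^{k-t}u)/x_0^{k-t}\in\langle\cN_t\rangle$. Hence $I'\in\cM_m(A)$. For $k\geq r'$, the coefficients of $\nf(x_0^{k-t}u)$ are coordinates on $\Af^{p(k)q(k)}$, and \eqref{eq:divisible} says that some of them vanish.

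(ii) It suffices to check \eqref{eq:divisible} for $k=m+1$. Let $I\in\cM_{m+1}(A)$, let $u\in L_m$ be a monomial, and write $\nf(x_0u)=x_0a+b$ with $b$ free of $x_0$. Every monomial $v$ of $b$ satisfies $x_1v\in\cN$. Otherwise, by Lemma \ref{lem:borel}(i), $x_1v$ would be an element of $B_L$ of degree $m+2>\rho$. Therefore
\[
x_1b=\nf\big(x_0x_1(u-a)\big)=x_0\nf\big(x_1(u-a)\big),
\]
which forces $b=0$.

(iii) If $m\geq\rho-1$, use (ii). If $m<\rho-1$ and $L_{\rho-2}=0$, then $L_{\geq m}=L_{\geq\rho-1}$ and we use (ii) again.

In the remaining case, choose $u\in B_L$ of degree $e\leq\rho-2$ and $x_1v\in B_L$ of degree $\rho$. (Such pairs give the tangent space estimate of \cite[Theorem 5.7(ii)]{BCLR}.) Then $v\in\cN$ is free of $x_0$, and $x_iv\in L$ for all $i\geq1$. The monomials of $L_{\geq\rho-1}$ that are not of the form $x_0^ju$ span an ideal $I_0$, since $u$ is the only element of $B_L$ dividing $x_0^ju$. Put
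\[
\beta=x_0^{\rho-1-e}u-v,\qquad I=I_0+K[x_0]\,\beta .
\]
For $i\geq1$, both terms of $x_i\beta$ lie in $I_0$. So $I$ is an ideal, and by construction $I\in\cM_{\rho-1}(K)$. But $\nf(x_0^{\rho-1-e}u)=v$ is not divisible by $x_0$, so \eqref{eq:divisible} fails for $k=\rho-1$ and $t=\rho-2$. Thus $\cM_m$ is a proper closed subscheme of $\cM_{\rho-1}\simeq\cH_J$. The two are not even abstractly isomorphic, because a surjective endomorphism of a Noetherian ring is injective.
\end{proof}

The next lemma and theorem are needed only for part (iv) of the main theorem.

\begin{lemma}\label{lem:span}
Let $J'$ be a Borel ideal, $R$ a commutative $S$-algebra and $A'\subseteq R$ a subring. Let $W\subseteq R$ be the $A'$-span of the image of $\cN(J')$. If $W$ contains the image of $B_{J'}$, then it contains the image of every monomial.
\end{lemma}

\begin{proof}
As $1\in W$, it suffices to prove $x_iW\subseteq W$, which we do by induction on $i$. Let $v\in\cN(J')$ with $x_iv\in J'$. By Lemma \ref{lem:borel}(i), repeatedly deleting the variable of least index leads from $x_iv$, within $J'$, to some $u\in B_{J'}$. No $x_i$ is deleted, since no divisor of $v$ lies in $J'$. Hence $x_iv=wu$ with $w$ a monomial in $x_0,\dots,x_{i-1}$, and $wu\in wW\subseteq W$.
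\end{proof}

Taking $R=A[x]/(G)$, we see that $\cN(J')$ spans $A[x]/(G)$ for every $J'$-marked set $G$. So each ideal of $\Mf(J')(A)$ is generated by the marked set it contains, and Remark \ref{rem:minors} holds for all Borel ideals, including $L_{\geq m}$ with $m<r'$.

\begin{theorem}\label{thm:small}
Let $m\geq0$, and put $\tilde u=x_0^{\max(0,\,m-\deg u)}u$ for $u\in B_L$. The coefficients of the polynomials $\nf(\tilde u)$ define a closed embedding of $\cM_m$ in an affine space of dimension
\[
D_m=\sum_{u\in B_L}|\cN_{\max(m,\deg u)}|.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:trunc}(i) with $k=\max(m,r')$, we have $\cM_m=\operatorname{Spec}A$, and $A$ is generated by the coefficients of $\nf(z)$ for the monomials $z\in L_k$. Here $\nf$ refers to the universal ideal $I\subseteq A[x]$. Let $A'\subseteq A$ be the $K$-subalgebra generated by the coefficients of the $\nf(\tilde u)$.

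The ring $R=A[x]/(I,x_0-1)$ is the direct limit of the modules $(A[x]/I)_t\simeq\langle\cN_t\rangle$, $t\geq m$, under multiplication by $x_0$. So the monomials of $\cN$ that are free of $x_0$ form an $A$-basis of $R$. The non-zero coordinates of a monomial $z\in L_k$ in this basis are the non-zero coefficients of $\nf(z)$. In $R$ we have $u=\nf(\tilde u)$ for $u\in B_L$, so Lemma \ref{lem:span} with $J'=L$ shows that these coordinates lie in $A'$. Hence $A'=A$.
\end{proof}

We have $D_{r'}=|B_L|\,p(r')$. Moreover the $\tilde u$ are distinct elements of $B_{L_{\geq m}}$, so $D_m\leq\sum_{u\in B_{L_{\geq m}}}|\cN_{\deg u}|$. For $m=r'$ and $m=\max(0,\rho-1)$ we thus obtain the two dimensions of \cite[Theorem 3.1]{BLR}.

We now write down the equations.

\begin{theorem}\label{thm:equations}
Let $m\geq r'$, and let $T$ be the operator of the $L_{\geq m}$-marked set whose coefficients $c_{uv}$ are indeterminates. Then $\cH_J\simeq\cM_m$, and the ideal of $\cM_m$ in $\Af^{p(m)q(m)}$ is generated by the coefficients of the monomials of $\cN_{m+1}$ in
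\begin{equation}\label{eq:series}
(1+T+\dots+T^{d+1})\big(T(x_iu)-x_ih_u\big),\qquad u\in B_{L_{\geq m}},\ i>\min u.
\end{equation}
These are $\big((n+1)q(m)-q(m+1)\big)\,p(m+1)$ polynomials of degree $\leq d+2$.
\end{theorem}

\begin{proof}
The isomorphism is Theorem \ref{thm:trunc}(ii). Put $s=T(x_iu)-x_ih_u$, so that $x_if_u=(1-T)(x_iu)+s$. After any specialization of the $c_{uv}$, condition (c) of Proposition \ref{prop:criterion} says that the monomials of $\cN_{m+1}$ have coefficient zero in each $(1-T)^{-1}s$.

Now $s$ is a combination of monomials $y=x_jv$ with $v\in\cN_m$, and
\[
\sigma(y^-)=\min y\leq\min v\leq d
\]
by Lemma \ref{lem:borel}(iii). Lemma \ref{lem:nil} gives $T^{d+2}s=0$, so $(1-T)^{-1}s$ is the expression \eqref{eq:series}. Its coefficients have degree $\leq d+2$, because $s$ and $T$ are linear in the $c_{uv}$.

Finally, there are $(n+1)q(m)$ pairs $(i,u)$. By \eqref{eq:factor} and Lemma \ref{lem:borel}(ii), those with $i\leq\min u$ correspond bijectively to the $q(m+1)$ monomials of $L_{m+1}$. Each of the others gives $p(m+1)$ coefficients.
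\end{proof}

This completes the proof of the theorem stated in the Introduction. Applying Proposition \ref{prop:criterion} one degree lower improves the degree bound.

\begin{corollary}\label{cor:quadrics}
If $m>r'$, then the ideal of $\cM_m\simeq\cH_J$ in $\Af^{p(m)q(m)}$ is generated in degree $\leq2$. In particular this holds for $\cH_J\subseteq\cU_J$ whenever $r'<r$.
\end{corollary}

\begin{proof}
Let $G$ be an $L_{\geq m}$-marked set over $A$, and let $\pi\colon A[x]_m\to\langle\cN_m\rangle$ be the projection along $\langle G\rangle$. For each monomial $u\in L_{m-1}$, write $h_{x_0u}=x_0a_u+b_u$ with $b_u$ free of $x_0$. Then $G'=\{u-a_u\}$ is an $L_{\geq m-1}$-marked set. The conditions
\[
\pi\big(x_i(u-a_u)\big)=0\qquad\text{for all such $u$ and }0\leq i\leq n
\]
have degree $\leq2$ in the coefficients of $G$. We show that they define $\cM_m$.

If $G$ is a marked basis, then $(G)$ is the truncation of some $I'\in\cM_{m-1}(A)$ by Theorem \ref{thm:trunc}(ii). By \eqref{eq:x0}, $I'$ contains $G'$, so the conditions hold.

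Conversely, assume that they hold. As $m-1\geq r'$, the module $E'$ attached to $G'$ in Section \ref{sec:operator} is defined, and $E'_m\subseteq(G')_m\subseteq\langle G\rangle$. The outer terms are both complements of $\langle\cN_m\rangle$, so all three are equal. By Proposition \ref{prop:criterion}, $G'$ is a marked basis. Hence $(G)=(G')_{\geq m}\in\cM_m(A)$.
\end{proof}

\section{Examples}\label{sec:examples}

We take $n=2$. The first example illustrates formula \eqref{eq:series}, and the other two illustrate Theorem \ref{thm:trunc}(iii).

\begin{example}
Let $L=(x_1,x_2)^2$, so that $p(t)=3$, $r=3$, $r'=2$ and $D=21$. Take $m=2$. For $1\leq i\leq j\leq2$ write $h_{x_ix_j}=x_0\ell_{ij}$, where $\ell_{ij}=a_{ij}x_0+b_{ij}x_1+c_{ij}x_2$. The pairs $(i,u)$ in \eqref{eq:series} are $(2,x_1^2)$ and $(2,x_1x_2)$. They give
\[
s=x_0(x_1\ell_{12}-x_2\ell_{11})\qquad\text{and}\qquad s=x_0(x_1\ell_{22}-x_2\ell_{12}).
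\]
Since $T(x_0x_ix_j)=x_0^2\ell_{ij}$, the parts of $(1+T)s$ supported on $\cN_3$ are $x_0^2$ times
\begin{align*}
&a_{12}x_1-a_{11}x_2+b_{12}\ell_{11}+(c_{12}-b_{11})\ell_{12}-c_{11}\ell_{22},\\
&a_{22}x_1-a_{12}x_2+b_{22}\ell_{11}+(c_{22}-b_{12})\ell_{12}-c_{12}\ell_{22}.
\end{align*}
The six coefficients of these two linear forms define $\cH_J$ in $\Af^9$.
\end{example}

\begin{example}
Let $L=(x_2,x_1^3)$, so that $p(t)=3$ and $r=\rho=3$. With $u=x_2$ and $v=x_1^2$, the proof of Theorem \ref{thm:trunc}(iii) produces $I=(x_0x_2-x_1^2,\,x_1x_2,\,x_2^2)$. This is a point of $\cM_2\simeq\cH_J$, and it defines a subscheme of length $3$ of a smooth conic. It does not come from $\cM_1$, whose ideals all contain a linear form.
\end{example}

\begin{example}\label{ex:wording}
Let $L=(x_2^2,x_1x_2,x_1^3)$, so that $p(t)=4$, $r=4$ and $\rho=3$. Here $L_{\geq1}=L_{\geq2}$, so $\cM_1\simeq\cH_J$, although $1<\rho-1$ and $L_{\geq1}\neq J$. For this reason the alternative ``$L_{\geq m}=J$'' in \cite[Theorem 3.1(iii)]{BLR} appears above as ``$L_{\rho-2}=0$''.
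\end{example}

\end{document}
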